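\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\LARGE \bf Light Unstable Sterile Neutrinos\\[4pt] with One-Way Conversion\\}
\end{center}
\vspace{1.0in}
\begin{abstract}
The decay of a sterile neutrino may account for the $\bar\nu_e$ excess of
LSND, but existing models also give a $\nu_e$ excess in neutrino beams, which
MicroBooNE does not see. A specific model with two nearly degenerate Dirac
singlets is proposed, in which $\nu_\mu\to\nu_e$ vanishes at \underline{all}
short baselines and energies, while $\bar\nu_\mu\to\bar\nu_e$ is of second
order in the mixing and can come arbitrarily close to its unitarity limit.
The model is optimal for two singlets. More generally, one extra singlet and
one invisible channel remove the neutrino signal from any decay model of this
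type, leave its disappearance unchanged, and preserve its antineutrino signal
to any desired accuracy.
\end{abstract}
\newpage

Short-baseline data at present point in two directions. LSND \cite{lsnd} has
observed $\bar\nu_\mu\to\bar\nu_e$ with probability
$(2.64\pm0.67\pm0.45)\times10^{-3}$. MicroBooNE \cite{micro}, whose main beam
consists mostly of neutrinos, finds no $\nu_e$ excess and excludes at 95\% CL
an explanation by one stable sterile neutrino. An unstable one was suggested
long ago \cite{mrs}, and Ma and Rajasekaran \cite{mr} gave a model in which it
decays into an active antineutrino and a pseudo-Majoron. There the LSND signal
still comes from oscillation, so it is of fourth order in the small mixing.
The decay also produces solar antineutrinos, which are now tightly constrained
\cite{hp}. Later models let the decay supply the signal itself
\cite{pps,dekm,gpps}. If a Dirac singlet of mass $m$ mixes with $\nu_\mu$ by an
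angle $\theta$, and decays into $\nu_e$ and a light scalar with rest-frame
width $\gamma_1/m$, then \cite{gpps}
\begin{equation}
P(\nu_\mu\to\nu_e)=P(\bar\nu_\mu\to\bar\nu_e)
=\sin^2\theta\,\left(1-e^{-\gamma_1L/E}\right).
\label{one}
\end{equation}
This is only of second order in $\theta$, and there is no $\nu_e$
disappearance and no solar antineutrino flux. The difficulty is the first
equality. Hostert, Kelly and Zhou \cite{hkz} find that MicroBooNE excludes, at
more than 99\% CL, much of the region in which such models fit MiniBooNE
\cite{mini}, and the mixing needed for LSND is of the same size.

The idea of reducing the neutrino signal by CP violation in the decay of two
nearly degenerate singlets is due to Palomares-Ruiz, Pascoli and Schwetz
\cite{pps}, and theirs is the work closest to ours. They give each mass
eigenstate its own width. We shall see that the neutrino signal then cannot be
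removed, and that for two states which have fully decayed it is at least 17\%
of the antineutrino signal.

In this note we remove it altogether, by using a width matrix which does not
commute with the mass matrix. We give a renormalizable model in which the
left-hand side of Eq.~(\ref{one}) is zero for all $L/E$, while the
antineutrino probability is as close to the right-hand side as one wishes. We
then show that each of its ingredients is necessary, and we determine which
antineutrino signals are compatible with a null neutrino signal for any number
of singlets. These results are derived analytically. The comparison with data
at the end is only an estimate.

We add to the standard model two Dirac singlets $S_{1,2}$, a massless
left-handed singlet $\xi$, a real scalar $\zeta$ whose mass is tuned to be
negligible, and two heavy scalar doublets $\eta_{1,2}$. Lepton number is
conserved. Under a $Z_2$ symmetry, $(\nu_e,e)_L$, $e_R$, $\xi$, $\zeta$ and
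$\eta_a$ are odd, so neither $\nu_e$ nor $\xi$ mixes with $S_a$. There is also
an approximate $U(2)$ symmetry acting on the index $a$ and on the $\mu$ and
$\tau$ lepton doublets. The mass terms which respect it are
\begin{equation}
\bar S_{1R}(MS_{1L}+m_D\nu_{\mu L})+\bar S_{2R}(MS_{2L}+m_D\nu_{\tau L})+h.c.
\end{equation}
They give two Dirac fermions $n_{1,2}$ of the same mass $m=(M^2+m_D^2)^{1/2}$,
with $n_{aR}=S_{aR}$ and
\begin{equation}
n_{1L}=S_{1L}\cos\theta+\nu_{\mu L}\sin\theta,\qquad
n_{2L}=S_{2L}\cos\theta+\nu_{\tau L}\sin\theta,
\end{equation}
where $\sin\theta=m_D/m$. The orthogonal combinations and $\nu_e$ are massless.
They acquire the usual small Dirac masses from three right-handed neutrinos.
These masses break the $Z_2$ and $U(2)$ very slightly, and we neglect them at
short baselines.

To obtain a coupling to $\nu_e$, let the terms involving $\eta_a$ be
\begin{equation}
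m_\eta^2\,\eta_a^\dagger\eta_a+\left[f\,\bar S_{aR}
(\nu_{eL}\eta_a^0-e_L\eta_a^+)+\mu_a\,\zeta\,\eta_a^\dagger\Phi+h.c.\right],
\label{eta}
\end{equation}
apart from quartic ones. Here $\Phi$ is the standard Higgs doublet, with
$\langle\phi^0\rangle=v=174$ GeV, and $\mu_a$ breaks $U(2)$ softly. For large
$m_\eta$ we have $\eta_a^0\simeq-\mu_av\zeta/m_\eta^2$, in the manner of
Ref.~\cite{mr}. The $U(2)$-breaking terms of the low-energy theory are then
\begin{equation}
-{\cal L}'=\delta_{ab}\,\bar n_{aR}n_{bL}
+\zeta\,\bar n_{aR}\,(g_a\nu_{eL}+y_a\xi_L)+h.c.,
\qquad g_a=-\frac{f\mu_av}{m_\eta^2},
\label{break}
\end{equation}
where $\delta$ is a small Hermitian matrix, understood to include the
dispersive loop corrections.

We treat the propagation for an arbitrary number of nearly degenerate singlets
which do not mix with $\nu_e$ and which decay directly into massless particles.
Let $t=L/E$. A $\nu_\mu$ is born with a heavy component $w\sin\theta$, where
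$w$ is a unit vector. As for neutral kaons, this evolves by $e^{-iHt}$, with
\begin{equation}
H=\Delta-\frac i2\,\Gamma,\qquad \Delta=m\delta,\qquad
\Gamma=\sum_\alpha a_\alpha a_\alpha^\dagger .
\label{H}
\end{equation}
The common term $m^2/2$ has been dropped, and we work to leading order in
$\delta/m$, $g^2/32\pi$, $y^2/32\pi$ and $m^2/E^2$. There is one vector
$a_\alpha$ for each decay channel. Since a chiral coupling $g$ gives the width
$|g|^2m/32\pi$, Eq.~(\ref{break}) has $a_e=mg/\sqrt{32\pi}$ and
$a_\xi=my/\sqrt{32\pi}$. Conversely, any $\Delta$ and $a_\alpha$ may be
obtained from terms of this form. [For noncommuting $\Delta$ and $\Gamma$ in
neutrino decay see Ref.~\cite{mismatch}, and for visible decay in general,
Ref.~\cite{kp}.]

For antineutrinos, $\Delta$, $a_\alpha$ and $w$ are complex conjugated, so that
$H$ becomes $H^T$. The amplitudes for decay into $\nu_e$ and $\bar\nu_e$ at $t$
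are thus
\begin{equation}
A(t)=a_e^\dagger e^{-iHt}w,\qquad
\bar A(t)=a_e^Te^{-iH^Tt}w^*=w^\dagger e^{-iHt}a_e .
\label{amp}
\end{equation}
The appearance probabilities are $F\sin^2\theta$ and $\bar F\sin^2\theta$, where
\begin{equation}
F(t)=\int_0^t|A|^2dt',\qquad \bar F(t)=\int_0^t|\bar A|^2dt' .
\end{equation}
In both cases the daughter energy $E'$ has the distribution $2E'/E^2$ for
$0<E'<E$ \cite{pps,gpps}. For $\psi=e^{-iHt}w$ we have
$d|\psi|^2/dt=-\sum_\alpha|a_\alpha^\dagger\psi|^2$, and similarly for
antineutrinos. Hence $F$ and $\bar F$ are nondecreasing and at most 1. The
survival amplitude of both $\nu_\mu$ and $\bar\nu_\mu$ is
\begin{equation}
\cos^2\theta+\sin^2\theta\;e^{-im^2t/2}\,w^\dagger e^{-iHt}w .
\label{surv}
\end{equation}

Returning to our model, we have $w=(1,0)^T$, and we choose
\begin{equation}
a_e=\begin{pmatrix}0\\ \sqrt{\gamma_2/2}\end{pmatrix},\quad
a_\xi=\begin{pmatrix}\sqrt{\gamma_1}\\ \sqrt{\gamma_2/2}\end{pmatrix},\quad
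\Delta=\frac\kappa2\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\quad
\kappa=\sqrt{\frac{\gamma_1\gamma_2}{2}} .
\label{choice}
\end{equation}
Because both singlets decay into $\xi\zeta$, the width matrix has
$\Gamma_{12}=\Gamma_{21}=\kappa$. This cancels the mass mixing in one direction
and doubles it in the other:
\begin{equation}
H=-\frac i2\begin{pmatrix}\gamma_1&2\kappa\\ 0&\gamma_2\end{pmatrix}.
\label{tri}
\end{equation}
[A triangular $H$ is known to give maximal CP violation in meson and Higgs
mixing \cite{pil}. Making a coupling one-way by balancing it against a shared
loss is the principle of cascaded systems in quantum optics \cite{casc}.]

Thus $n_1$ never turns into $n_2$ and can only decay invisibly, whereas
$\bar n_1$ does turn into $\bar n_2$, which can decay into $\bar\nu_e$. From
Eq.~(\ref{amp}),
\begin{equation}
A(t)\equiv0,\qquad
\bar A(t)=-\frac{\gamma_2\sqrt{\gamma_1}}{\gamma_2-\gamma_1}
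\left(e^{-\gamma_1t/2}-e^{-\gamma_2t/2}\right).
\end{equation}
Therefore $P(\nu_\mu\to\nu_e)=0$ for all $L/E$, and
\begin{equation}
\bar F(t)=\frac{\gamma_1\gamma_2^2}{(\gamma_2-\gamma_1)^2}
\left[\frac{1-e^{-\gamma_1t}}{\gamma_1}
-\frac{4\left(1-e^{-(\gamma_1+\gamma_2)t/2}\right)}{\gamma_1+\gamma_2}
+\frac{1-e^{-\gamma_2t}}{\gamma_2}\right].
\label{Fbar}
\end{equation}
This starts as $\gamma_1\gamma_2^2t^3/12$ and tends to
\begin{equation}
\bar F(\infty)=\frac{\gamma_2}{\gamma_1+\gamma_2},
\label{eff}
\end{equation}
which approaches the unitarity limit 1 for $\gamma_2\gg\gamma_1$. Moreover
$w^\dagger e^{-iHt}w=e^{-\gamma_1t/2}$, so Eq.~(\ref{surv}) is
\underline{exactly} the survival amplitude of the model of Eq.~(\ref{one}).

The cancellation is a choice of parameters, but it need not be precise.
Multiply $\Delta_{12}$ by $1+\epsilon$, with $\epsilon$ complex, and let
$\Delta_{11}$ and $\Delta_{22}$ be arbitrary. Then
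$H_{12}=-i\kappa(1+\epsilon/2)$ and $H_{21}=i\kappa\epsilon^*/2$. For a
$2\times2$ matrix, $e^{-iHt}$ is a linear combination of 1 and $H$, so that
$A/\bar A=H_{21}/H_{12}$ and
\begin{equation}
\frac{F(t)}{\bar F(t)}=\left|\frac{\epsilon}{2+\epsilon}\right|^2
\end{equation}
at all $t$. An error of 40\% still suppresses the neutrino signal by a factor
of at least 16. If instead $g_1\neq0$ but $H_{21}=0$, then $F$ is at most the
branching fraction of $n_1$ into $\nu_e\zeta$.

We now show that nothing simpler will do. First, for any number of singlets,
{\it if $\Delta$ and $\Gamma$ commute, then $F\equiv0$ implies
$\bar F\equiv0$.} In their common eigenbasis,
\begin{equation}
A=\sum_jc_je^{-i\lambda_jt},\qquad \bar A=\sum_jc_j^*e^{-i\lambda_jt},
\label{diag}
\end{equation}
where terms with equal eigenvalues $\lambda_j$ have been combined. The
exponentials are linearly independent, so $A\equiv0$ forces all $c_j=0$.
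Equation (\ref{diag}) covers a single sterile neutrino, and it is also the form
used in Ref.~\cite{pps}.

For two unstable states of this kind we can say more. Write
$\lambda_j=d_j-i\gamma_j/2$, $D=d_1-d_2$, $\bar\gamma=(\gamma_1+\gamma_2)/2$ and
\begin{equation}
x_j=\frac{c_j}{\sqrt{\gamma_j}},\qquad z=x_1^*x_2,\qquad
\rho=\frac{\sqrt{\gamma_1\gamma_2}}{\bar\gamma-iD}=q\,e^{i\beta}\cos\beta ,
\end{equation}
where $q=\sqrt{\gamma_1\gamma_2}/\bar\gamma\le1$ and $\tan\beta=D/\bar\gamma$.
At $t=\infty$,
\begin{equation}
\bar F+F=2(|x_1|^2+|x_2|^2)+4\,{\rm Re}\rho\;{\rm Re}z,\qquad
\bar F-F=4\,{\rm Im}\rho\;{\rm Im}z .
\end{equation}
Now $({\rm Re}\rho)^2+2({\rm Im}\rho)^2=q^2(1-\sin^4\beta)\le1$. The Schwarz
inequality then gives
\begin{equation}
|{\rm Re}\rho\;{\rm Re}z|+\sqrt2\,|{\rm Im}\rho\;{\rm Im}z|\le|z|
\le\tfrac12(|x_1|^2+|x_2|^2).
\end{equation}
Hence $\sqrt2\,|\bar F-F|\le\bar F+F$, that is,
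\begin{equation}
F(\infty)\ge(3-2\sqrt2)\,\bar F(\infty)\simeq0.17\,\bar F(\infty),
\end{equation}
as stated earlier.

Second, for any number of singlets, {\it if $F\equiv0$ and $\bar F\not\equiv0$,
then some of the heavy antineutrinos must decay into a channel other than
$\bar\nu_e\zeta$.} Suppose that $A\equiv0$ and that
$w^\dagger e^{-iHt}a_\alpha\equiv0$ for all $\alpha\ne e$. Differentiating at
$t=0$, we find for every $k\ge0$
\begin{equation}
a_e^\dagger H^kw=0,\qquad a_\alpha^\dagger(H^\dagger)^kw=0\quad(\alpha\ne e).
\label{moments}
\end{equation}
If all the vectors $a_\alpha$, including $a_e$, are orthogonal to $\Delta^jw$
for $j<k$, then $H^kw=(H^\dagger)^kw=\Delta^kw$. By Eq.~(\ref{moments}) they
are then orthogonal to $\Delta^kw$ as well. By induction this holds for all
$k$, and so
$\bar A^*=a_e^\dagger e^{iH^\dagger t}w=a_e^\dagger e^{i\Delta t}w=0$. A second
channel is thus indispensable. It also follows that with $F\equiv0$, the value
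$\bar F(\infty)=1$ may be approached but is never reached with finitely many
singlets.

Third, {\it for two singlets with $F\equiv0$, Eq.~(\ref{eff}) is the largest
possible value of $\bar F(\infty)$.} Assume $\bar F\not\equiv0$, so that
$a_e\neq0$. From $A(0)=0$, the vectors $w$ and $a_e/|a_e|$ form an orthonormal
basis, and from $A'(0)=0$ we get $H_{21}=0$ in this basis. Put
$H_{jj}=d_j-i\gamma_j/2$ and $\gamma_e=|a_e|^2$, with $D$ and $\bar\gamma$ as
before. Since $\Gamma_{12}=iH_{12}$ and $\Gamma-a_ea_e^\dagger$ is positive
semidefinite, we have $0<|H_{12}|^2\le\gamma_1(\gamma_2-\gamma_e)$. Also
\begin{equation}
\bar A=\sqrt{\gamma_e}\,H_{12}\,
\frac{e^{-iH_{11}t}-e^{-iH_{22}t}}{H_{11}-H_{22}},
\end{equation}
the limit being taken if $H_{11}=H_{22}$. Using
$|H_{11}-H_{22}|^2=\bar\gamma^2+D^2-\gamma_1\gamma_2$ and
$\gamma_e(\gamma_2-\gamma_e)\le\gamma_2^2/4$, we obtain
\begin{equation}
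\bar F(\infty)=
\frac{2\bar\gamma\,\gamma_e|H_{12}|^2}{\gamma_1\gamma_2(\bar\gamma^2+D^2)}
\le\frac{\gamma_2}{\gamma_1+\gamma_2}\cdot
\frac{\bar\gamma^2}{\bar\gamma^2+D^2}.
\end{equation}
The masses must therefore be degenerate to within about the widths. The maximum
requires $D=0$, $\gamma_e=\gamma_2/2$ and $|H_{12}|=\kappa$, which is
Eq.~(\ref{tri}) up to a phase convention.

The same construction applies to \underline{any} model of the class of
Eq.~(\ref{H}). Let it have Hamiltonian $H_0$, initial vector $w_0$ and $\nu_e$
coupling $b$, with antineutrino signal given by $\bar A_0$ and $\bar F_0$. Add
one singlet and one new invisible channel $\xi$, and for any $\gamma>0$ take
\begin{equation}
H=\begin{pmatrix}H_0&-i\sqrt\gamma\,b\\ 0&-i\gamma\end{pmatrix},\quad
w=\begin{pmatrix}w_0\\0\end{pmatrix},\quad
a_e=\begin{pmatrix}0\\ \sqrt\gamma\end{pmatrix},\quad
a_\xi=\begin{pmatrix}b\\ \sqrt\gamma\end{pmatrix}.
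\label{gen}
\end{equation}
The other $a_\alpha$ are extended by a zero. Direct multiplication gives
$i(H-H^\dagger)=\sum_\alpha a_\alpha a_\alpha^\dagger$, so this is again of the
form of Eq.~(\ref{H}).

For neutrinos the last component stays zero, and hence $F\equiv0$. For both
neutrinos and antineutrinos the upper components evolve exactly as before. The
survival amplitude and the rates into the other old channels are therefore
unchanged. The last row of $H^T$ gives
\begin{equation}
\bar A'=-\gamma\,(\bar A+\bar A_0),\qquad \bar A(0)=0 .
\label{ode}
\end{equation}
Squaring $\bar A_0=-(\bar A+\bar A'/\gamma)$ and integrating, we find the identity
\begin{equation}
\bar F_0(t)-\bar F(t)=\frac{|\bar A(t)|^2}{\gamma}
+\frac1{\gamma^2}\int_0^t|\bar A'|^2dt' .
\end{equation}
By Eq.~(\ref{ode}), $-\bar A$ is the convolution of $\bar A_0$ with
$\gamma e^{-\gamma t}$, so $|\bar A|\le\sup|\bar A_0|\le|b|$. Extending the last
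integral to infinity and using Parseval's theorem, we have for all $t$
\begin{equation}
0\le\bar F_0(t)-\bar F(t)\le\frac{|b|^2}{\gamma}
+\int\frac{d\omega}{2\pi}\,\frac{\omega^2}{\omega^2+\gamma^2}\,
|\tilde A_0(\omega)|^2 ,
\label{bound}
\end{equation}
where $\tilde A_0$ is the Fourier transform of $\bar A_0$ on $t>0$. Since
$\int|\tilde A_0|^2d\omega/2\pi=\bar F_0(\infty)\le1$, the right-hand side tends
to zero as $\gamma\to\infty$ by dominated convergence. Thus {\it the neutrino
signal is removed exactly, disappearance is unchanged, and the antineutrino
signal is preserved to any accuracy, uniformly in $L/E$.}

Our two-singlet model is Eq.~(\ref{gen}) applied to Eq.~(\ref{one}), with
$b=\sqrt{\gamma_1}$ and $\gamma=\gamma_2/2$. The integral in Eq.~(\ref{bound})
is then $\gamma_1/(\gamma_1+\gamma_2)$, and
\begin{equation}
0\le\left(1-e^{-\gamma_1t}\right)-\bar F(t)\le\frac{3\gamma_1}{\gamma_2}.
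\label{transfer}
\end{equation}
The daughter spectrum is also the same. For $\gamma_2\gg\gamma_1$, the published
LSND and KARMEN analyses of the Dirac decay model \cite{gpps} therefore apply to
our model as they stand, while its $\nu_\mu\to\nu_e$ signal at MicroBooNE is
absent.

With more singlets, the null neutrino signal does not restrict the shape of
$\bar F$ at all. {\it Every continuous nondecreasing function $G(t)$ with
$G(0)=0$ and $G\le1$ is a uniform limit of functions $\bar F$ of models with
$F\equiv0$.} We saw above that these conditions on $G$ are necessary. To show
that they suffice, we may take $G$ piecewise linear, so that $u=\sqrt{G'}$ has
$L^2$ norm $\|u\|\le1$.

Consider $N$ singlets with one decay channel $b=\sqrt{\gamma_0}\,(1,\dots,1)^T$.
Let $(H_0)_{jk}$ be $-i\gamma_0$ for $j<k$, $-i\gamma_0/2$ for $j=k$, and zero
for $j>k$, so that $i(H_0-H_0^\dagger)=bb^\dagger$. [This is the Laguerre filter
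of network theory \cite{lee}.] The Laguerre polynomials obey $L_p(0)=1$ and
$L_p'=-\sum_{r<p}L_r$, whence
\begin{equation}
\left(e^{-iH_0t}b\right)_j
=\sqrt{\gamma_0}\;e^{-\gamma_0t/2}L_{N-j}(\gamma_0t).
\end{equation}
These are the first $N$ members of an orthonormal basis of $L^2(0,\infty)$.
Choose the components of $w_0$ to be the expansion coefficients of $u$, and put
the rest of its unit norm on one more singlet, which is stable and decoupled.
Then $\bar A_0$ is the truncated expansion of $u$, and
$|\bar F_0(t)-G(t)|\le2\|\bar A_0-u\|\to0$ as $N\to\infty$. Applying
Eqs.~(\ref{gen}) and (\ref{bound}) completes the proof.

For a numerical illustration we go back to two singlets and let
$\gamma_2=3\gamma_1$. Equation (\ref{Fbar}) then becomes
\begin{equation}
P(\nu_\mu\to\nu_e)=0,\qquad
P(\bar\nu_\mu\to\bar\nu_e)=\frac34\sin^2\theta
\left(1-e^{-\gamma_1L/E}\right)^3 .
\end{equation}
Take $\gamma_1=0.4$ eV$^2$ and $\sin^2\theta=0.013$. The latter is below the
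limit of about 0.015 obtained in Ref.~\cite{hkz} from MINOS and MINOS+
\cite{minos} for a single heavy unstable state. With the muon-decay spectrum, a
cross section proportional to $E'^2$ and a threshold of 20 MeV, the energy lost
in the decay costs a factor 0.46 in rate, and the mean parent energy is about
43 MeV. At this energy $\bar F\simeq0.33$ for LSND (30 m) and $\bar F\simeq0.14$
for KARMEN (17.7 m). The effective probabilities are then roughly
$1.9\times10^{-3}$ and $0.8\times10^{-3}$. The first is within one standard
deviation of LSND, and the second is about at the KARMEN limit of
$0.85\times10^{-3}$ \cite{karmen}.

The ratio of the two is 0.42, whereas Eq.~(\ref{one}) is concave in $L$ and
cannot give less than $17.7/30=0.59$. On the other hand, decay models give a
softer spectrum than LSND prefers \cite{pps,gpps}, and a steeper rise with $L/E$
makes it softer still. The best value of $\gamma_2/\gamma_1$ must come from a
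fit, which we have not done.

At MicroBooNE only the antineutrinos in the beams convert. The Booster beam
contains 5.9\% $\bar\nu_\mu$ and 0.57\% $\nu_e+\bar\nu_e$, and for the NuMI beam
these fractions are 42.1\% and 4.6\% \cite{micro}. At the $L/E$ of LSND, the new
flux is thus about 4\% of the intrinsic electron-type flux in either beam. It
would be about 70\% in the Booster beam if CP were conserved. The event rate is
reduced further by the lower daughter energy and the smaller antineutrino cross
section, and so it lies below the quoted systematic errors of 4.5 to 5.9\%.
Since $\nu_e$ has no heavy component, there is no short-baseline $\nu_e$
disappearance and no kink in beta spectra. Since lepton number is conserved,
there are no solar antineutrinos. The distinctive prediction is a $\bar\nu_e$
excess at JSNS$^2$, whose first data \cite{jsns} are not yet conclusive,
together with no excess from $\nu_\mu$ at the Fermilab short-baseline detectors.

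The above widths correspond to $g_2m\simeq8$ eV. With $m=8$ keV we have
$g_2\simeq10^{-3}$, within the meson-decay limit $g_2^2<1.9\times10^{-6}$
\cite{pp,hkz}. This is obtained from Eq.~(\ref{eta}) with $f\sim0.3$,
$|\mu_2|\sim20$ GeV and $m_\eta\sim1$ TeV. A larger $\gamma_2$ may be
accommodated by raising $m$.

Equation (\ref{choice}) now requires $|\delta_{12}|/m\simeq4\times10^{-9}$. Such
a degeneracy is the reason for the $U(2)$ symmetry. Its breaking by the
couplings of $\zeta$ induces $\delta/m\sim g_2^2/32\pi^2\sim3\times10^{-9}$,
and its breaking by the $\tau$ mass induces
$\delta/m\sim\sin^2\theta\,m_\tau^2/16\pi^2v^2\sim10^{-8}$, both up to
logarithms. The required splitting is thus comparable to its radiative
corrections, although its value and phase are not predicted.

Nucleosynthesis remains a problem, as it is for the model of Eq.~(\ref{one})
\cite{pps,hkz}. At $T\sim1$ MeV, decays and inverse decays have rates of order
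$\gamma_2/T\sim10^{-6}$ eV, far above the expansion rate. In a standard thermal
history $n_{1,2}$, $\xi$ and $\zeta$ would then be in equilibrium and would add
$5+4/7$ to the effective number of neutrinos, which is excluded. The decoupling
argument of Ref.~\cite{mr} is not available here. A nonstandard history is
needed, for example one in which the singlets are heavy at early times
\cite{farzan}, and we have not constructed one. Note also that the model, by
design, does not explain the MiniBooNE excess in neutrino mode.

To conclude, a null result for $\nu_\mu\to\nu_e$, however precise, does not
limit the $\bar\nu_\mu\to\bar\nu_e$ signal from sterile neutrino decay. Two
singlets with two decay channels and noncommuting mass and width matrices are
the minimum needed to separate the two signals completely. In the model given
here they retain the antineutrino appearance and the $\nu_\mu$ survival
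probability of the one-singlet decay explanation of LSND, and give no
$\nu_\mu\to\nu_e$ conversion at short baselines. This explanation of LSND must
therefore be tested with antineutrinos or through $\nu_\mu$ disappearance.

\newpage
\end{document}
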